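# Equations over extensions by torsion-free abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klyachko, Mikheenko, and Roman'kov proved that, if nonsingular systems of equations can be solved without leaving a quasivariety of groups, then the same holds for the extensions of its groups by torsion-free abelian groups. We give a short direct proof. The solution is written down by one formula, and the only lemma rests on the fact that a shift of the argument does not change the leading part of a polynomial.

## 0. Introduction

Let $G$ be a group and $X$ a set of unknowns. A *system of equations* over $G$ is a family $\{w_i=1\mid i\in I\}$, where each $w_i$ is a word in the letters from $G\sqcup X^{\pm1}$. Both $I$ and $X$ may be infinite. Let $e_{ix}$ be the exponent sum of $x$ in $w_i$. The system is *nonsingular* if the rows $e_i=(e_{ix})_{x\in X}$ are linearly independent over $\mathbb Q$.

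Howie [How81] conjectured that such a system always has a solution in some overgroup of $G$. For finite groups this goes back to [GR62], and a proof for all groups was recently announced in [OAI26]. It is a different question whether the overgroup can be chosen to resemble $G$. As in [KMR24], a class $\mathcal K$ is called a *Howie class* if every nonsingular system over every $G\in\mathcal K$ has a solution in an overgroup of $G$ belonging to $\mathcal K$. Abelian groups form a Howie class and metabelian groups do not [KMR24]. Our aim is a simple proof of the following result.

**Main theorem** [KMR24]. *Let $\mathcal K$ be a quasivariety and a Howie class. Then the groups $G$ having a normal subgroup $B\in\mathcal K$ with torsion-free abelian quotient $G/B$ also form a quasivariety and a Howie class.*

We know of two earlier arguments.

- The original proof [KMR24] reduces to finite systems by compactness, enlarges $G$ to a split extension, and changes the variables. It then solves an auxiliary system over the normal subgroup. The solution group is assembled from a universal group, a characteristic subgroup of it, and a semidirect product.
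- Mikheenko [M24, Lemma 2 and Remark 2], dealing with solvable groups, replaces $G$ by a wreath product, changes the variables, and solves the auxiliary system coordinatewise. This is the work closest to ours.

In both papers, the essential point is that the auxiliary system is nonsingular. To see this, its rows are identified with elements of a free module over a group ring, this ring is embedded into a field, and minors are compared under the augmentation map.

We keep the idea of an auxiliary system and simplify the argument in two ways.

- All of the ring theory (group rings, modules, absence of zero divisors, fields of fractions, determinants) is replaced by one induction on the degree of a polynomial.
- The group and the system need no preparation. The given words are rewritten letter by letter, and a single formula gives both the embedding of $G$ and the solution.

Much of what we use is borrowed. Wreath products were first applied to equations by Levin [Le62]. Our rule for rewriting unknowns is that of the covering systems of Nitsche and Thom [NT22]. The rule for coefficients is Schreier's, as used in the Kaloujnine–Krasner embedding [KK51]. The statement of the lemma is not new either: it is equivalent to the key step of [KMR24], and facts of this type go back to Adams [A55] (see also [St74]). Our proof of it can be regarded as dual to the familiar filtration by powers of the augmentation ideal (cf. [Pa68] and [M24, Proposition 1]). None of these results is assumed below.

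## 1. A guiding example

This section is only an illustration. Consider the equation $xx^{-a}x^{a^2}=c$ from [KMR24], where $x^{\pm h}=h^{-1}x^{\pm1}h$. Suppose that $x$ and $c$ are sequences indexed by $\mathbb Z$ and that conjugation by $a$ is the shift. The equation becomes the system
$$x_v\,x_{v+1}^{-1}\,x_{v+2}=c_v\qquad(v\in\mathbb Z).$$
If a finite combination of its rows with coefficients $\lambda_v$ is zero, then
$$\sum_v\lambda_v\bigl(f(v)-f(v+1)+f(v+2)\bigr)=0$$
for every function $f\colon\mathbb Z\to\mathbb Q$. Taking $f=1,v,v^2,\dots$ in turn, we obtain $\sum\lambda_v=0$, then $\sum\lambda_vv=0$, then $\sum\lambda_vv^2=0$, and so on. Hence all $\lambda_v$ are zero, and the system is nonsingular. The general case works in the same way.

## 2. Quasivarieties and wreath products

A *quasivariety* is a class of groups defined by universally quantified implications $(u_1=1\ \&\dots\&\ u_k=1)\Rightarrow u=1$, where $u_j$ and $u$ are words without coefficients. Such a class is clearly closed under Cartesian powers.

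By Malcev's theorem [Ma70, Theorem 5.11.4], a nonempty class of groups (closed under isomorphisms) is a quasivariety if and only if it is closed under subgroups and reduced products. The class in the main theorem has both properties:

- a subgroup $H\subseteq G$ is an extension of $H\cap B\subseteq B$ by $HB/B\subseteq G/B$;
- a reduced product of groups $G_j$ is an extension of the reduced product of the $B_j$ by that of the $G_j/B_j$.

So only the Howie property needs proof.

For a group $C$ and an abelian group $V$, we regard the *Cartesian wreath product* $C\,\bar\wr\,V$ as the group of all permutations of $C\times V$ of the form
$$(c,v)\mapsto\bigl(c\,\varphi(v),\ v+a\bigr),\qquad\text{where }a\in V\text{ and }\varphi\colon V\to C\text{ is any function}.$$
Permutations are multiplied from left to right. Sending such a permutation to $a$ gives a homomorphism onto $V$ whose kernel is the Cartesian power $C^V$.

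**Main theorem** (a form without classes). *Let $B$ be a normal subgroup of $G$ such that $A=G/B$ is torsion-free abelian, and let $V=A\otimes\mathbb Q$. For each nonsingular system over $G$, there is a nonsingular system over $B$ with the following property. If the second system has a solution in a group $C\supseteq B$, then $G$ embeds into $C\,\bar\wr\,V$ so that the first system has a solution there.*

This implies the main theorem. Indeed, if $B\in\mathcal K$, then we can take $C\in\mathcal K$, and $C\,\bar\wr\,V$ is an extension of $C^V\in\mathcal K$ by the torsion-free abelian group $V$.

## 3. Proof of the main theorem

Since $A$ is torsion-free, it is a subgroup of the vector space $V$. Let $\bar g\in V$ denote the image of $g\in G$. Choose vectors $\bar x\in V$ for $x\in X$ such that

> *for each $i$, the images of the letters of $w_i$ add up to zero*

(the image of $x^{-1}$ being $-\bar x$). This is possible because the condition prescribes the values of a linear map $\bigoplus_{x\in X}\mathbb Qx\to V$ on the independent vectors $e_i$. For any word $w$, let $\bar w$ be the sum of the images of its letters.

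Fix a representative in each coset of $A$ in $V$. For each $v\in V$, choose $r_v\in G$ such that $v-\bar r_v$ is the representative of $v+A$. Take new unknowns $x_v$, where $x\in X$ and $v\in V$. We define $w_v$ for every word $w$ by the rules
$$g_v=r_v\,g\,r_{v+\bar g}^{-1}\quad(g\in G),\qquad (x^{-1})_v=(x_{v-\bar x})^{-1},\qquad (uw)_v=u_v\,w_{v+\bar u}.$$
Here $g_v\in B$, because $\bar r_{v+\bar g}=\bar r_v+\bar g$. We claim that

> *the system $\{(w_i)_v=1\mid i\in I,\ v\in V\}$ over $B$ is nonsingular.* $\qquad(*)$

Let us postpone the proof of $(*)$ and suppose that this system has a solution $\{x_v\}$ in a group $C\supseteq B$. To each letter $y\in G\sqcup X^{\pm1}$, assign the element
$$(c,v)\mapsto(c\,y_v,\ v+\bar y)$$
of $C\,\bar\wr\,V$. The letters $x$ and $x^{-1}$ receive mutually inverse permutations, and a word $w$ acts as $(c,v)\mapsto(c\,w_v,\ v+\bar w)$.

- On $G$, this assignment is a homomorphism, since $g_vh_{v+\bar g}=r_v\,gh\,r_{v+\bar g+\bar h}^{-1}$.
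- It is injective on $G$: if $g$ acts trivially, then $\bar g=0$ and $1=g_v=r_vgr_v^{-1}$.
- Each $w_i$ acts trivially, since $\bar w_i=0$ and $(w_i)_v=1$ for all $v$.

Thus $C\,\bar\wr\,V$ contains $G$ together with a solution of the given system.

To prove $(*)$, note that, in passing from $w_i$ to $(w_i)_v$, each occurrence $x^{\pm1}$ turns into $(x_{v+s})^{\pm1}$, where $s$ depends on the occurrence but not on $v$. So the following lemma applies.

**Lemma.** *Let $\{w_i=1\}$ be a nonsingular system, and let each occurrence of an unknown in it be labelled by a vector $s$ of a rational vector space $V$. For $v\in V$, form $(w_i)_v$ by replacing each occurrence $x^{\pm1}$ by $(x_{v+s})^{\pm1}$ and changing the coefficients arbitrarily. Then the system $\{(w_i)_v=1\mid i\in I,\ v\in V\}$ is nonsingular.*

**Proof.** Suppose that a finite linear combination of the rows of the new system, with coefficients $\lambda_{iv}\in\mathbb Q$, is zero. Fix a basis of $V$. By a *polynomial* $f\colon V\to\mathbb Q$ we mean a polynomial in finitely many coordinates. We show by induction on the degree, starting from $f=0$, that
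$$\sum_v\lambda_{iv}f(v)=0\qquad\text{for all $i$ and all polynomials $f$.}\tag{$**$}$$

Fix $x\in X$ and add up the columns of the unknowns $x_u$ ($u\in V$) with weights $f(u)$. Our linear relation gives
$$0=\sum_i\ \sum_{\substack{\text{occurrences}\\ x^{\pm1}\text{ in }w_i}}\pm\sum_v\lambda_{iv}f(v+s)\ =\ \sum_i e_{ix}\sum_v\lambda_{iv}f(v).$$
The second equality holds by the induction hypothesis, because $f(v+s)-f(v)$ has smaller degree than $f$. Since $x$ is arbitrary and the rows $e_i$ are independent, $(**)$ follows.

On a finite subset of $V$, polynomials take any prescribed values (Lagrange interpolation). Therefore $(**)$ forces all $\lambda_{iv}$ to be zero. The lemma is proved, and with it the main theorem. $\square$
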